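# Optimal searches and Bayesian upper limits for a neutron star of uncertain frequency in $M/(\ln M)^{5-o(1)}$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a neutron star has no timing solution, a coherent search for its gravitational waves must cover a large number $M$ of cells in frequency and spindown. We give a time-domain method that attains the detection probability of the optimal Bayesian search, up to a vanishing error, in $M/(\ln M)^{5-o(1)}$ expected word operations. With $d$ phase parameters the exponent is $d(d+3)/2$. We also prove that the loud candidates and one closed-form term determine the posterior on signal amplitude, so upper limits require neither injections nor a convergent Markov chain. The results are theorems for Gaussian noise, and the speed-up is asymptotic.

## 1. Introduction

A pulsar with a radio ephemeris can be searched for gravitational waves with a single phase model. The remnant of SN1987A has no such ephemeris, and the number $M$ of resolution cells in frequency and its derivatives is very large. Veitch *et al* [1] explored this space with a Markov Chain Monte Carlo (MCMC) method and reached an empirical limit $h_{95\%}=515.2\sqrt{S_h/T_{\rm obs}}$. Their chain could not be relied on to converge for weak signals, so limits had to be calibrated by injections instead of being read from the posterior. Recent coherent searches of this source [2] evaluate the $\mathcal F$-statistic [3] on a full template bank.

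An exhaustive search detects a signal once $\lambda$, half its squared signal-to-noise ratio, reaches about $L=\ln M$. It costs $O(M\ln M)$ operations with Fourier transforms, or $O(M)$ with the tree algorithm of Smith [4]. Hierarchical searches [4–7] save further work by discarding most of the space early. For $d$ phase parameters (frequency and $d-1$ derivatives), the best published methods we know suggest two scalings at the threshold $\lambda\sim L$.

- A semicoherent stage with $K$ segments reduces the template count by $K^d$ and needs $\lambda\gtrsim\sqrt K$ [4, 8]. This suggests a cost of $M/L^{2d}$.
- The pruning method of Kumar and Zackay [9] is dominated by a coherent search of a stretch with signal-to-noise ratio of order one. This suggests $M/L^{D}$, where $D=d(d+1)/2$.

These are our extrapolations, not theorems of those papers. The better of the two gives exponents $4,6,10$ for $d=2,3,4$.

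We prove the exponent $D+d$, which is $5,9,14$ in these cases. We take the short first stretch from [9] and a tree recursion like that of [4], and combine them with the precomputed tables of the "Four Russians" method [10]. The gain arises because $m$ heterodyned samples determine $m^d$ matched filters. With $m$ almost $L$, the quantised samples fit in one machine word, and one memory access screens all these filters. We then show that the output determines the coherent Bayesian posterior, whether or not a signal is present.

## 2. Look-up parameter search

Let $B_k$, $k=1,\dots,n$, be heterodyned samples with independent Gaussian noise of known variance $\sigma_k^2$ in each real component. Put $z_k=B_k/(\sqrt2\sigma_k)$, and rescale the barycentric times to $x_k\in[0,1)$. The beam patterns are combinations of two known real functions. Orthonormalising the noise-weighted pair gives $e_k\in\mathbb R^2$ with $\sum_ke_ke_k^T=I$, and

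$$z_k=(e_k\cdot A)\,e^{2\pi i p_\theta(x_k)}+\xi_k,\qquad p_\theta(x)=\sum_{j=1}^d\theta_jx^j. \tag{1}$$

The $\xi_k$ are independent circular Gaussians with $E|\xi_k|^2=1$. The vector $A\in\mathbb C^2$ is proportional to $h_0e^{i\phi_0}$ and depends on $\iota$ and $\psi$, and $\lambda=|A|^2$. The search of [1] has $d=2$, $\theta_1=\delta f\,T_{\rm obs}$ and $\theta_2=\frac12\delta\dot f\,T_{\rm obs}^2$.

The prior on $\theta$ is uniform on $\Omega=\prod_j[0,N_j]$, with volume $M=\prod_jN_j$. The phase $\phi_0$ is uniform. The matched filter, the $\mathcal F$-statistic and the likelihood ratio averaged over $\phi_0$ are

$$X(\theta)=\sum_ke_kz_ke^{-2\pi ip_\theta(x_k)},\qquad \mathcal F=|X|^2,\qquad \Lambda(X,A)=e^{-\lambda}I_0(2|A^\dagger X|). \tag{2}$$

The subscript $0$ on a probability or expectation denotes pure noise, and the subscript $\theta,A$ denotes a signal with random $\phi_0$.

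Fix $d\ge2$, $0<\gamma<1$ and $c\ge1$, and let $M$ be large. We assume the following.

1. $N_1\ge\dots\ge N_d\ge M^\gamma$ and $n\le cN_1$.
2. On every interval of length $1/N_1$ in $x$, $\sum|e_k|^2\le\beta$, where $\beta\le M^{-\gamma}$.
3. $\lambda\le L^c$.

The second condition allows gaps and changing noise levels. Evenly spread data have $\beta=O(1/N_1)$.

We use the standard word-RAM model, with unit cost for arithmetic and memory access on words of $O(L)$ bits. Full-word round-off can be made smaller than any fixed power of $1/M$, and we neglect it. The coarser quantisation used below is accounted for explicitly.

**Theorem 1.** *Let $\gamma L/2\le t\le2L$. There is an algorithm that returns a union $S\subset\Omega$ of small cubes, with a value $\tilde X$ on each, such that for every $\theta\in\Omega$ and every allowed $A$,*

$$\Pr{}_{\theta,A}\big[1_S(\theta)\ne1_{\{\mathcal F(\theta)>t\}}\big]\le L^{-c}, \tag{3}$$

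$$E_0\big|\Lambda(\tilde X(\theta),A)1_S(\theta)-\Lambda(X(\theta),A)1_{\{\mathcal F(\theta)>t\}}\big|\le L^{-c}. \tag{4}$$

*Its expected running time, in noise or with any such signal, is*

$$O\!\left(M\,\frac{(\ln L)^{D+2d}}{L^{D+d}}\right). \tag{5}$$

*This includes building all tables. The expected number of cubes can be made smaller than $M$ by any fixed power of $L$.*

We describe the algorithm and then prove these claims. It uses four large constants $c_1,c_2,c_3,c_4$, chosen in that order.

**Heterodyned blocks.** Take times $y_k\in[0,1)$, real weights $w_k$ and a box $\prod_j[0,N'_j]$ with $N_j'\ge r$. For an integer $m\ge2r$, the *block* at $\vartheta$ is

$$b_u(\vartheta)=\sum_{u\le my_k<u+1}w_kz_ke^{-2\pi ip_\vartheta(y_k)},\qquad 0\le u<m. \tag{6}$$

For $\epsilon\le1/2$, the blocks at all points of $r\mathbb Z^d$ in the box can be computed, with data-independent phase errors of at most $\epsilon$ cycles, in time

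$$L^{O(1)}\Big(n+\frac{mN_1'}{r\epsilon}\Big)\prod_{j\ge2}\frac{N_j'}{r}. \tag{7}$$

To do this, let $P$ be a power of two with $N_1'/(r\epsilon)\le P<2N_1'/(r\epsilon)$. Fix $\vartheta_2,\dots,\vartheta_d$ and apply their phases to the data. In the term $\vartheta_1y_k$, round $y_k$ down to a multiple of $1/(rP)$, which changes the phase by at most $\epsilon$. For each $u$, the values at all $\vartheta_1$ are then entries of one Fourier transform of length $P$.

**Evaluating single templates.** Put $\epsilon=L^{-c_1}$, $r=L^{c_2}$ and $m=\lceil r/\epsilon\rceil$. Compute the blocks of the whole data set over $\Omega$, using each component of $e_k$ as a weight. By (7), the cost is below (5) when $c_2$ is large.

Divide $\Omega$ into cubes of side $\epsilon$. For $\theta$ in a cube with lower corner $\bar\theta$, take $\theta^0\in r\mathbb Z^d$ with $\bar\theta-\theta^0\in[0,r)^d$, and define

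$$\tilde X(\theta)=\sum_ub_u(\theta^0)\,e^{-2\pi ip_{\bar\theta-\theta^0}(u/m)}. \tag{8}$$

A polynomial $p_\nu$ with all $|\nu_j|\le r$ has $|p_\nu'|\le Dr$ on $[0,1]$. Hence (8) is the sum defining $X(\theta)$, with each phase in error by at most $\epsilon+D\epsilon+d\epsilon\le3D\epsilon$ cycles. One evaluation costs a fixed power of $L$. We will evaluate only the cubes that survive a screen.

**Choosing the data to screen.** Put $s=c_4\ln L$ and

$$\ell=1/\lfloor t/(4096s)\rfloor=\Theta(\ln L/L).$$

Divide $[0,1)$ into intervals of length $\ell$. Each has a Gram matrix $G=\sum e_ke_k^T$, and these matrices sum to $I$.

Let $G_1$ have the largest trace, $\tau\ge2\ell$. Let $v$ be its leading unit eigenvector and $v_\perp$ an orthogonal unit vector. Choose $G_2$ with $v_\perp^TG_2v_\perp\ge\ell$. Then for every $A$,

$$\max_{j=1,2}A^\dagger G_jA\ge\ell\lambda/16. \tag{9}$$

To check this, take $\lambda=1$ and write $A=\alpha v+\alpha'v_\perp$. If $|\alpha|^2\ge\ell/(8\tau)$, then $A^\dagger G_1A\ge|\alpha|^2\tau/2\ge\ell/16$. Otherwise $|\alpha|^2\le1/16$, and

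$$|G_2^{1/2}A|\ge|\alpha'|\sqrt\ell-|\alpha|\sqrt\tau\ge\big(\sqrt{15}/4-1/\sqrt8\big)\sqrt\ell\ge\sqrt\ell/4.$$

On each of these two intervals, take an orthonormal basis for the span of the two restricted beam patterns. This gives at most four real weight vectors $w$, which we call *streams*.

On an interval starting at $x_*$, put $y=(x-x_*)/\ell$. Then $p_\theta(x)$ equals $p_\vartheta(y)$ plus a constant, where

$$\vartheta_j=\ell^j\sum_{i\ge j}\binom ijx_*^{\,i-j}\theta_i\in[0,N_j'],\qquad N_j'=2^{d+1}\ell^jN_j. \tag{10}$$

Each stream therefore has to cover a box of volume only $O(M\ell^D)$.

**The look-up screen.** Put $H=\lceil c_3\ln L\rceil$ and $\eta=1/(100DH)$. Store block entries with real and imaginary parts rounded to multiples of $1/(2^{H+2}L)$ and clipped at $\pm L^{c+1}$. Each entry takes $q=O(\ln L)$ bits. Define

$$m_0=\lfloor L/(4q)\rfloor,\qquad m_j=2^jm_0,\qquad r_j=\eta m_j\qquad(0\le j\le H).$$

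A *cell* of level $j$ is a cube of side $r_j$ in $\vartheta$. It carries a block of $m_j$ entries referred to its lower corner, packed into $2^j$ words.

For each stream, compute the level-$H$ blocks by the Fourier method, with phase tolerance $1/200$. This costs $L^{O(1)}M/r_H^{d-1}$, where the exponent $O(1)$ does not depend on $c_3$ or $c_4$. The cost is below (5) when $c_3$ is large.

A cell with corner $\vartheta$ has $2^d$ children, indexed by $\omega\in\{0,1\}^d$. Obtain their blocks from

$$b^{(j-1)}_u(\vartheta+r_{j-1}\omega)=\sum_{u'=2u}^{2u+1}b^{(j)}_{u'}(\vartheta)\,e^{-2\pi ir_{j-1}p_\omega(u'/m_j)}, \tag{11}$$

and quantise the result. The coefficients in (11) do not depend on $\vartheta$. Each output word is thus a function of two input words, together with $j$, $\omega$ and its position in the block. The two words hold at most $L/2$ bits, so we can tabulate this function in time $M^{1/2}L^{O(1)}$. Each output word then costs $O(1)$ operations.

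At level $0$ a block is a single word. Declare that the cell *passes* if

$$\max_{\nu\in\eta\{0,\dots,m_0-1\}^d}|Y_\nu|\ge2\sqrt s,\qquad Y_\nu=\sum_{u<m_0}b_u^{(0)}e^{-2\pi ip_\nu(u/m_0)}. \tag{12}$$

This decision is tabulated too, so all $m_0^d$ filters are tested by one look-up.

Finally, *examine* each cube of side $\epsilon$ whose corner is mapped by (10) into a passing cell of some stream. Evaluate (8) on it, and include it in $S$ if $|\tilde X|^2>t$.

**Errors in the screen.** Without quantisation, $Y_\nu$ is a sum of the $w_kz_k$ with data-independent phase factors. Its noise is therefore exactly a unit circular Gaussian.

Each use of (11) adds a phase error of at most $r_{j-1}D/m_j=D\eta/2$ cycles. The binning in (12) adds $D\eta$, and the spacing of $\nu$ adds $d\eta$. For a true parameter $\theta$, take the cell containing the image of its cube's corner. The total error at the appropriate $\nu$ is at most

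$$\frac1{200}+\frac{HD\eta}2+(D+d)\eta+d\epsilon<0.03\ \text{cycles}<0.2\ \text{rad}, \tag{13}$$

apart from a constant phase.

Every unquantised block entry has variance at most $1$ and mean at most $|A|$ in modulus. So clipping occurs anywhere with probability at most $ML^{O(1)}e^{-L^2}$. This event contributes negligibly to all probabilities and expected costs, since the algorithm always stops within $ML^{O(1)}$ steps.

The map (11) does not increase the $\ell^1$ norm of a block. In the absence of clipping, rounding therefore changes each $Y_\nu$ by at most

$$\sum_{j=0}^H\frac{m_j}{2^{H+2}L}\le\frac12. \tag{14}$$

**Proof of (3) and (4).** Suppose first that $\lambda\ge t/4$. On the interval supplied by (9), the signal envelope $e_k\cdot A$ has norm $a\ge\sqrt{\ell\lambda}/4$. One of that interval's streams has $|\sum w_k(e_k\cdot A)|\ge a/\sqrt2$. By (13) and Cauchy–Schwarz, the mean of the corresponding unquantised $Y_\nu$ has modulus at least

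$$(1/\sqrt2-0.2)\,a\ge\sqrt{\ell t}/16\ge4\sqrt s.$$

By (14), the cell can fail only if the noise exceeds $\sqrt s$ in modulus, which has probability $e^{-s}$.

If instead $\lambda<t/4$, then $\mathcal F(\theta)>t$ has probability at most $(1+t/4)e^{-t/4}$. In both cases,

$$\Pr{}_{\theta,A}[\mathcal F(\theta)>t\text{ and the cube is not examined}]\le L^{-c_4}+M^{-\Omega(1)}. \tag{15}$$

Put $\delta=6\pi D\epsilon$. The phase errors in (8) give $E_{\theta,A}|X-\tilde X|\le\delta(|A|+2)$. Hence $|X-\tilde X|>\sqrt\delta$ has probability at most $\sqrt\delta(|A|+2)$. The density of $X$ on $\mathbb C^2$ is bounded by $\pi^{-2}$, so $|X|$ lies within $\sqrt\delta$ of $\sqrt t$ with probability $O(\sqrt\delta\,t^{3/2})$. Together with (15), these bounds make the left side of (3) at most $L^{-c}/2$ when $c_1$ and $c_4$ are large.

The function $\tilde\Lambda=\Lambda(\tilde X,A)$ is the exact likelihood ratio for a signal with perturbed phases. That signal is within $\delta|A|$ of the true one in norm. Two translates of our noise law by vectors a distance $a'$ apart differ in total variation by at most $a'/\sqrt\pi$. Thus $E_0|\tilde\Lambda-\Lambda|\le2\delta|A|$.

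The left side of (4) is at most

$$E_0|\tilde\Lambda-\Lambda|+E_0\big[\Lambda\,|1_S-1_{\{\mathcal F>t\}}|\big].$$

The second term equals the left side of (3), so (4) follows.

**Proof of (5).** Level $j$ contains $O(2^jM\ell^D/r_j^d)$ words. Since $d\ge2$, the sum over levels is $O(M\ell^D/r_0^d)$. Now $r_0=\Theta(L/(\ln L)^2)$, so this is (5). It remains to bound the cost of examining cubes.

The inverse of (10) has entries $O(L^d)$. The cubes belonging to one passing cell can therefore be listed, evaluated and cleared of duplicates in time $L^{c'}$. Here $c'$ depends on $d,c_1,c_2$, but not on $c_4$.

Fix $\phi_0$, and call a level-$H$ cell *quiet* if its unquantised block has $\sum_u|Eb_u|\le1$. In pure noise all cells are quiet. Every descendant of a quiet cell has $|EY_\nu|\le1$, and so passes with probability at most $m_0^de^{-s}\le L^{d-c_4}$. These cells cost $O(ML^{c'+d-c_4})$ in expectation.

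When a signal is present, few cells fail to be quiet. Fix $\vartheta_2,\dots,\vartheta_d$ and consider the Fourier transforms that produce the level-$H$ blocks. Since $m_H\ge2r_H$, no input wraps around. Each input element collects samples from an $x$-interval shorter than $1/N_1$. By Cauchy–Schwarz, its squared mean modulus is at most $\beta\lambda\sum w_k^2$, with the sum taken over those samples.

Parseval's identity now bounds the average of $\sum_u|Eb_u|^2$ over all $P$ frequencies by $\beta\lambda$. A cell that is not quiet has $\sum_u|Eb_u|^2>1/m_H$. At least $P/400$ of the frequencies are used, so such cells form a fraction at most $400m_H\beta\lambda=M^{-\gamma}L^{O(1)}$ of the total. Examining all their cubes has negligible cost.

Taking $c_4$ large proves (5) and the bound on the number of cubes. ∎

For $d=2$, the exponent $5$ is the best possible for screens of this kind. Idealise the data as continuous, with a constant beam pattern. Consider a test that is an arbitrary function of $m$ linear measurements, which we may take along orthonormal $f_1,\dots,f_m\in L^2[0,1]$. A signal shifts these measurements by a vector of squared length $\lambda\mu(\theta)$, where

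$$\mu(\theta)=\sum_{j=1}^m\Big|\int_0^1\overline{f_j(x)}\,e^{2\pi i(\theta_1x+\theta_2x^2)}dx\Big|^2.$$

Suppose the test passes noise with probability at most $1/4$ and this signal with probability at least $3/4$. The total variation bound above then requires $\lambda\mu(\theta)\ge\pi/4$.

The orthonormal Strichartz inequality [11, theorem 1, in one dimension with $p=q=3$] gives $\int_{\mathbb R^2}\mu^3d\theta\le Cm^2$. One test therefore serves an area $O(\lambda^3m^2)$. With $\lambda$ and $m$ both $O(L)$, a fixed family of such tests needs $\Omega(M/L^5)$ members to cover $\Omega$. This is not a lower bound for arbitrary algorithms.

## 3. Setting upper limits

A Bayesian limit on $h_0$ requires the marginal likelihood

$$Z(A)=\frac1M\int_\Omega\Lambda(X(\theta),A)\,d\theta.$$

This includes the many weak peaks that a search discards. We replace their contribution by its mean:

$$Z_t(A)=Q_t(\lambda)+\frac1M\int_{\mathcal F>t}\Lambda(X(\theta),A)\,d\theta,\qquad Q_t(\lambda)=\Pr[\chi_4'^2(2\lambda)\le2t]. \tag{16}$$

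Here $\chi_4'^2(2\lambda)$ is a noncentral chi-squared variable with four degrees of freedom and noncentrality $2\lambda$.

Messenger and Veitch [12] combined triggers with a false-dismissal term in population inference. Röver, Messenger and Prix [13] found in an example that the loudest event carries the crucial amplitude information. Our contribution here is a bound on the difference between (16) and the likelihood of *all* the data.

Let $\rho(\theta,\theta')\le1$ be the operator norm of the overlap matrix

$$\Gamma=\sum_ke_ke_k^Te^{2\pi ip_{\theta'-\theta}(x_k)}.$$

Let $\kappa_j$ be the average of $\rho^j$ over $\Omega\times\Omega$. These numbers depend only on the search range, time stamps and weights.

**Theorem 2.** *For every $M$, every $A$ and every $t\ge0$,*

$$E_0\big(Z(A)-Z_t(A)\big)^2\le2(1+t)^2\kappa_2+e^t\kappa_4. \tag{17}$$

*Under assumptions 1 and 2, $\kappa_4\le\kappa_2=O(\beta)$. If also $d=2$ and $\beta=O(1/N_1)$, then $\kappa_4=O(\ln N_2/M)$.*

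*Proof.* Put $g(X)=\Lambda(X,A)1_{\{|X|^2\le t\}}$. Since $\Lambda\le e^{|X|^2}$, we have $0\le g\le e^t$. Also $E_0g=Q_t(\lambda)\le1$, so $E_0g^2\le e^t$. The difference $Z-Z_t$ is the average of $g(X(\theta))-E_0g$ over $\Omega$.

In noise, $\zeta=\sqrt2(\mathrm{Re}\,X,\mathrm{Im}\,X)$ is a standard Gaussian vector in $\mathbb R^4$. Expand $g=\sum_jg_j$ by Hermite degree. Only even degrees occur, because $g$ is even.

The cross-covariance of $\zeta(\theta)$ and $\zeta(\theta')$ has norm $\rho$. Different degrees are uncorrelated, and on degree $j$ the cross-covariance acts by its $j$th tensor power [14, chapter 4]. Therefore

$$\big|\mathrm{Cov}\big(g(X(\theta)),g(X(\theta'))\big)\big|\le\rho^2\|g_2\|^2+\rho^4e^t.$$

A unit-norm Hermite polynomial of degree two has the form $\mathrm{tr}[W(\zeta\zeta^T-I)]/\sqrt2$, with $W$ symmetric and of unit Frobenius norm. On $|\zeta|^2\le2t$ its modulus is at most

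$$\sqrt{\big((|\zeta|^2-1)^2+3\big)/2}\le\sqrt2(1+t).$$

Since $g\ge0$ and $E_0g\le1$, it follows that $\|g_2\|\le\sqrt2(1+t)$. Averaging the covariance proves (17).

To bound $\kappa_2$, use $\rho^2\le\sum_{a,b}|\Gamma_{ab}|^2$. Majorise the range of $\theta_1'-\theta_1$ by a Gaussian of width $N_1$ and integrate. With assumption 2, this gives

$$\kappa_2\le C\sum_{k,l}|e_k|^2|e_l|^2e^{-\pi N_1^2(x_k-x_l)^2}=O(\beta).$$

For $d=2$, use $\rho^4\le4\sum_{a,b}|\Gamma_{ab}|^4$ and a Gaussian majorant in both coordinates. Then

$$\kappa_4\le C\sum_{k_1,\dots,k_4}\Big(\prod_{j=1}^4|e_{k_j}|^2\Big)e^{-N_1|U|-N_2|V|}.$$

Here $U=x_1+x_2-x_3-x_4$ and $V=x_1^2+x_2^2-x_3^2-x_4^2$, with $x_j$ standing for $x_{k_j}$. Moving each time by at most $1/N_1$ changes the exponent by $O(1)$. The sum is therefore $O((\beta N_1)^4)$ times the integral of the exponential over $[0,2]^4$.

With $a=x_1-x_3$ and $b=x_1-x_4$, we have $V=2ab+U(x_2+x_4-a)$. Hence $|V|\ge2|ab|-6|U|$, and

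$$N_1|U|+N_2|V|\ge N_1|U|/2+N_2|ab|/6.$$

Integrating in the variables $(x_1,a,b,U)$ gives $O(\ln N_2/(N_1N_2))$. ∎

For $d=2$ and evenly spread data, choose $e^t=M/J$. The retained region then has expected volume $(1+t)J$ in noise. The root-mean-square error in the marginal likelihood is

$$O\big(\sqrt{L/J}+L/\sqrt{N_1}\big).$$

A candidate list covering only a power of $L$ cells thus suffices. This statement applies to any search that returns the region above threshold and the values of $X$ on it.

We now combine the two theorems. Run the search with $t=\gamma L/2$ and put

$$\hat Z(A)=Q_t(\lambda)+\frac1M\int_S\Lambda(\tilde X(\theta),A)\,d\theta. \tag{18}$$

The integral is a finite sum. By the bound on the number of cubes, it can be tabulated at $L^c$ amplitude values within the time (5).

Let $\Pi$ be any prior on $(h_0,\iota,\psi)$ that is independent of $\theta$ and obeys assumption 3. Write $\mathcal B=\int Z\,d\Pi$ for the exact Bayes factor and $\hat{\mathcal B}=\int\hat Z\,d\Pi$ for its approximation.

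**Theorem 3.** *For large $M$ the following hold.*

*(i) The posteriors $Z\,d\Pi/\mathcal B$ and $\hat Z\,d\Pi/\hat{\mathcal B}$ differ in expected total variation by at most $2L^{-c}$ when the signal is drawn from the prior. In pure noise the bound is $2L^{-c}/\int Q_t\,d\Pi$.*

*(ii) Consider detection by any threshold on $\hat{\mathcal B}$. No test with the same or smaller false-alarm probability, whatever its cost, has a prior-averaged detection probability larger by more than $2L^{-c}$.*

*Proof.* Put $\Delta=\int|\hat Z-Z|\,d\Pi$. Equations (4) and (17) give

$$E_0\Delta\le L^{-c}+O(M^{-\gamma/4})\le2L^{-c}.$$

By the triangle inequality, the total variation between the posteriors is at most $\Delta/\max(\mathcal B,\hat{\mathcal B})$. Data containing a signal drawn from the prior have density $\mathcal B$ relative to pure noise, which gives the first claim of (i). The second follows from $\hat{\mathcal B}\ge\int Q_t\,d\Pi$.

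For (ii), let $\hat{\mathcal R}=\{\hat{\mathcal B}>u\}$ with $u\ge0$, and let $\mathcal R$ be any other detection region. The region $\hat{\mathcal R}$ differs from $\{\mathcal B>u\}$ only where $|\mathcal B-u|\le\Delta$. Hence

$$E_0[(\mathcal B-u)1_{\mathcal R}]\le E_0(\mathcal B-u)_+\le E_0[(\mathcal B-u)1_{\hat{\mathcal R}}]+E_0\Delta.$$

For any region, $E_0[(\mathcal B-u)1_{\mathcal R}]$ is the detection probability minus $u$ times the false-alarm probability. The claim follows. ∎

The 95% upper limit is the corresponding quantile of $h_0$ under $\hat Z\,d\Pi/\hat{\mathcal B}$. Its exact posterior credibility differs from 95% by no more than the total variation in (i).

For a flat prior on $h_0$, the event $\lambda\le t/4$ has prior probability $\Omega(L^{(1-c)/2})$, and $Q_t\ge1/2$ on it. The expected error in pure noise is therefore $O(L^{-(c+1)/2})$. The marginal posterior is thus available in the no-detection case, where the chain of [1] could not supply it.

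A frequentist limit also follows without injections. In noise, each of the $O(M\epsilon^{-d})$ cubes has $|\tilde X|^2>t$ with probability $(1+t)e^{-t}$. A threshold $t=L+O(\ln L)$ therefore leaves $S$ empty with probability at least $1-L^{-c}$. By (3), the probability of recovering a signal is $1-Q_t(\lambda)$, to within $L^{-c}$. An empty list excludes, at 95% confidence, every allowed $h_0$ for which the orientation average of $Q_t(\lambda)$ is at most $0.05-L^{-c}$. At each fixed orientation, exclusion begins at $\lambda=(1+o(1))\ln M$.

## 4. Summary

A search over frequency and spindown can reproduce the optimal detection probability and the coherent amplitude posterior in $O\big(M(\ln\ln M)^7/(\ln M)^5\big)$ expected word operations. With a second frequency derivative the power of $\ln M$ rises to nine. The guarantees allow for beam patterns, gaps and changing noise levels, and need no convergence test or injection campaign.

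The saving is a power of $\ln M$, not of $M$. Charging each word operation by its length would lower the exponent by one. The constants in Theorem 1 were chosen for a simple proof and are far too large to give a speed-up at the size treated in [1], where $\ln M\approx26$. We have not implemented the method, and non-Gaussian instrumental lines lie outside the noise model. The bound (17) is not asymptotic, and could be used with existing coherent pipelines to set Bayesian limits on SN1987A and similar sources.

## References

[1] Veitch J, Umstätter R, Meyer R, Christensen N and Woan G 2005 arXiv:gr-qc/0504042

[2] Owen B J *et al* 2022 arXiv:2206.01168; Owen B J *et al* 2023 arXiv:2310.19964

[3] Jaranowski P, Królak A and Schutz B F 1998 *Phys. Rev. D* **58** 063001

[4] Smith K M 2016 arXiv:1610.06831

[5] Brady P R and Creighton T 2000 *Phys. Rev. D* **61** 082001

[6] Cutler C, Gholami I and Krishnan B 2005 *Phys. Rev. D* **72** 042004

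[7] Meinshausen N, Bickel P and Rice J 2009 *Ann. Appl. Stat.* **3** 38

[8] Prix R and Shaltev M 2012 *Phys. Rev. D* **85** 084010

[9] Kumar P and Zackay B 2026 arXiv:2607.07700

[10] Arlazarov V L, Dinic E A, Kronrod M A and Faradžev I A 1970 *Soviet Math. Dokl.* **11** 1209

[11] Frank R L, Lewin M, Lieb E H and Seiringer R 2014 *J. Eur. Math. Soc.* **16** 1507

[12] Messenger C and Veitch J 2012 arXiv:1206.3461

[13] Röver C, Messenger C and Prix R 2011 arXiv:1103.2987

[14] Janson S 1997 *Gaussian Hilbert Spaces* (Cambridge: Cambridge University Press)
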